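% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title A short proof of Ostrovskii's theorem on Hahn-Banach operators
\endtitle
\rightheadtext{A short proof of Ostrovskii's theorem}

\abstract The scalars are real. A {\it Hahn-Banach operator} is an
operator that extends, with the same norm, to every Banach space
containing its domain.

M.~I.~Ostrovskii determined the pairs $(X,Y)$ of finite-dimensional
normed spaces that admit a Hahn-Banach operator $X\to Y$ of rank $k$.
We give a short elementary proof of this theorem and of the geometric
estimate behind it. Necessity follows by truncating a continuous
function. Sufficiency follows from one explicit formula, checked at
the vertices of a cube. The resulting operator factors through
$l_\infty^k$ with no loss of norm.
\endabstract
\endtopmatter
\document

All spaces in this note are over the real field, and all operators are
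linear and bounded. The only extension result we use is the scalar one.

\proclaim{Hahn-Banach Theorem} If $X$ is a subspace of a normed space
$Z$, then each $x^*\in X^*$ is the restriction of some $z^*\in Z^*$
with $\|z^*\|=\|x^*\|$.
\endproclaim

Following \cite{O}, we give a name to the operators that behave in the
same way.

\definition{Definition} Let $X$ and $Y$ be Banach spaces. We say that
$T:X\to Y$ is a {\it Hahn-Banach operator} if, whenever a Banach space
$Z$ contains $X$ isometrically, some operator $\tilde T:Z\to Y$
satisfies $\tilde T|_X=T$ and $\|\tilde T\|=\|T\|$.
\enddefinition

Beyond rank one this is a strong requirement. By the work of
L.~Nachbin \cite{N}, D.~B.~Goodner \cite{G} and J.~L.~Kelley
\cite{Ke}, the identity of an $n$-dimensional space meets it only if
the space is isometric to $l_\infty^n$; see T.~Kobos \cite{Ko} for a
recent simple proof. J.~Lindenstrauss \cite{L} studied the spaces on
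which all operators of a given finite rank meet it. B.~L.~Chalmers and
B.~Shekhtman \cite{CS} showed that a two-dimensional space has a
Hahn-Banach automorphism exactly when it fails to be smooth or fails
to be strictly convex. M.~I.~Ostrovskii \cite{O} generalized this to
all ranks and all pairs of finite-dimensional spaces (Theorem 2
below). He derived the necessity of his condition from an estimate at
the points where the operator attains its norm (Theorem 1 below).
\medskip

The purpose of this note is to prove both theorems more simply. The
only earlier proofs known to us are those of \cite{O}, which work with
measures on the dual sphere in both directions. Here we need only
compactness, linear algebra and the scalar theorem above. The remarks
after the proofs say which ideas are borrowed and which steps are
removed.
\medskip

We keep the notation of \cite{O}. For a finite-dimensional normed space
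$X$, write $B(X)$ for its closed unit ball and $S(X)$ for its unit
sphere. The {\it support sets} of $B(X)$ are the sets
$$G=\{x\in B(X):\ h(x)=1\},\qquad h\in S(X^*).$$
The dimension of $G$ is that of its affine hull, or equivalently that
of the parallel linear subspace $V(G)=\operatorname{span}(G-G)$. Since
$h=1$ on $G$, we have
$$V(G)\subset\ker h,\qquad
\dim\operatorname{span}G=\dim G+1.\tag1$$
The largest value of $\dim G$ is denoted by $f(X)$. As $X^{**}=X$, the
support sets of $B(X^*)$ are the sets
$$F(x)=\{x^*\in S(X^*):\ x^*(x)=1\},\qquad x\in S(X).$$
We put $d(x)=\dim F(x)$, so that $f(X^*)=\max_{x\in S(X)}d(x)$.

\proclaim{Theorem 1 (Ostrovskii)} Suppose that $T:X\to Y$ is a
Hahn-Banach operator of norm $1$ and rank $k$ between
finite-dimensional normed spaces. If $\|x_0\|=\|Tx_0\|=1$, then some
support set $G$ of $B(Y)$ contains $Tx_0$ and satisfies
$\dim G\ge k-1-d(x_0)$.
\endproclaim

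\demo{Proof} Take any $h\in S(Y^*)$ with $h(Tx_0)=1$, and put
$$G=\{y\in B(Y):\ h(y)=1\},\qquad M=\bigcap_{x^*\in F(x_0)}\ker x^*.$$
By (1), $M$ has codimension $d(x_0)+1$ in $X$, so
$\dim T(M)\ge k-1-d(x_0)$. It therefore suffices to prove that
$T(M)\subset V(G)$.
\medskip

Regard the vectors of $X$ as functions on the compact set $K=S(X^*)$.
This embeds $X$ isometrically in $C(K)$, so $T$ has an extension
$\tilde T:C(K)\to Y$ of norm $1$. Given $x\in M$ and $\varepsilon>0$,
consider the continuous function
$$z=\operatorname{sign}(x)\max\{|x|-\varepsilon,0\}.$$
It satisfies $\|x-z\|\le\varepsilon$ and vanishes outside the compact
set $\{|x|\ge\varepsilon\}$. This set misses
$\{|x_0|=1\}=F(x_0)\cup(-F(x_0))$, because $x\in M$. Hence $|x_0|$ is
bounded on it by a constant less than $1$, and so
$$\|x_0\pm\delta z\|\le1\quad\text{for some }\delta>0.$$

Thus both vectors $Tx_0\pm\delta\tilde Tz$ lie in $B(Y)$. The values
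of $h$ at them are at most $1$ and have average $1$, so both vectors
lie in $G$. Subtracting, we get $\tilde Tz\in V(G)$. Since
$\|Tx-\tilde Tz\|\le\varepsilon$, where $\varepsilon$ is arbitrary,
and $V(G)$ is closed, we conclude that $Tx\in V(G)$. $\square$
\enddemo

\proclaim{Corollary} If $X$ and $Y$ are finite-dimensional, every
nonzero Hahn-Banach operator $T:X\to Y$ has rank at most
$f(X^*)+f(Y)+1$.
\endproclaim

\demo{Proof} The Hahn-Banach operator $T/\|T\|$ attains its norm at
some $x_0\in S(X)$. Apply Theorem 1 to it, and use $d(x_0)\le f(X^*)$
and $\dim G\le f(Y)$. $\square$
\enddemo

\remark{Remark} The embedding into $C(K)$ and the use of vectors
annihilated by $F(x_0)$ come from \cite{O}. There $x_0$ and $x$ are
glued together near $\pm F(x_0)$. The glued functions converge only
pointwise, so $\tilde T$ is represented by measures, these are
decomposed, and dominated convergence is applied. Our truncations
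converge in norm, which makes all three steps unnecessary. The
perturbation $x_0\pm\delta z$ is the familiar one used to identify the
extreme points of $B(C(K))$.
\endremark
\medskip

We turn to the converse. An operator into $l_\infty^k$ can be extended
one coordinate at a time, an observation going back to R.~S.~Phillips
\cite{P}. So we look for contractions $X\to l_\infty^k\to Y$ whose
product has norm $1$ and rank $k$. The second of them will be a small
perturbation of an operator of rank one: it maps the cube onto a thin
parallelepiped around a diameter of $B(Y)$.

\proclaim{Theorem 2 (Ostrovskii)} For finite-dimensional normed spaces
$X$, $Y$ and an integer $k$ with $1\le k\le\min\{\dim X,\dim Y\}$, the
inequality
$$f(X^*)+f(Y)\ge k-1$$
is necessary and sufficient for the existence of a Hahn-Banach
operator of rank $k$ from $X$ to $Y$.
\endproclaim

\demo{Proof} Necessity is the Corollary.
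\medskip

Sufficiency. Put $m=\min\{k,f(X^*)+1\}$. Then $1\le m\le k$ and
$k-m\le f(Y)$.

Pick $x_0\in S(X)$ with $d(x_0)=f(X^*)$. By (1) there are linearly
independent $x_1^*,\dots,x_m^*\in F(x_0)$. As $k\le\dim X$, we can
complete them to a linearly independent system $x_1^*,\dots,x_k^*$ in
$S(X^*)$.

Pick a support set $G=\{y\in B(Y):\ h(y)=1\}$, $h\in S(Y^*)$, of
dimension $f(Y)$. Take a point $y_1$ in the relative interior of $G$
and linearly independent vectors $y_{m+1},\dots,y_k\in V(G)$. As
$y_1\notin V(G)$ and $k\le\dim Y$, we can add $y_2,\dots,y_m\in Y$ so
that $y_1,\dots,y_k$ are linearly independent.
\medskip

For $\varepsilon>0$ define $A:X\to l_\infty^k$ and
$U:l_\infty^k\to Y$ by
$$Ax=(x_1^*(x),\dots,x_k^*(x)),\qquad
Ut=\frac{t_1+\dots+t_m}m\,y_1+\varepsilon\sum_{i=2}^k(t_i-t_1)y_i.$$
The operator $A$ is onto, since the $x_i^*$ are independent. The
operator $U$ is one-to-one, since $Ut=0$ forces $t_1=\dots=t_k$ and
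$t_1+\dots+t_m=0$. Hence $T=UA$ has rank $k$. The first $m$
coordinates of $Ax_0$ equal $1$, so $Tx_0\in y_1+V(G)$ and
$$\|T\|\ge h(Tx_0)=1.\tag2$$

We claim that $\|U\|\le1$ when $\varepsilon$ is small. By convexity it
is enough to check that $Ut\in B(Y)$ for each of the finitely many
vertices $t\in\{-1,1\}^k$, and by symmetry we may assume $t_1=1$.
\smallskip

(a) If $t_1=\dots=t_m=1$, then $Ut=y_1+\varepsilon v$, where
$v=\sum_{i>m}(t_i-1)y_i\in V(G)$. Since $y_1$ is in the relative
interior of $G$, we have $Ut\in G$ for all small $\varepsilon$.
\smallskip

(b) Otherwise $|t_1+\dots+t_m|<m$, so $\|Ut\|<1$ for all small
$\varepsilon$.
\smallskip

This proves the claim. Fix such an $\varepsilon$, and let $Z$ be any
Banach space containing $X$ isometrically. Extending each $x_i^*$ to
$Z$ with norm $1$, we obtain an extension $\tilde A:Z\to l_\infty^k$
of $A$ with $\|\tilde A\|\le1$. Then $U\tilde A$ extends $T$, and by (2)
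$$1\le\|T\|\le\|U\tilde A\|\le1.$$
Thus $T$ is a Hahn-Banach operator. $\square$
\enddemo

\remark{Remark} The construction in \cite{O} also starts from support
sets of maximal dimension in $B(X^*)$ and $B(Y)$. It reduces the
problem to $Z=C(S(X^*))$ and averages two separately constructed
operators, one of them built from signed measures with $2^{f(X^*)}$
atoms. The single operator $U$ replaces these steps, and it gives a
little more. If $e_1,\dots,e_k$ is the unit vector basis of
$l_\infty^k$, then $T=\sum_{i=1}^kx_i^*\otimes Ue_i$, and any
norm-preserving extensions of these $k$ functionals yield a
norm-preserving extension of $T$. For $X=Y$ of dimension two,
extensions of this coordinatewise form were found in \cite{CS}.
\endremark

\Refs
\widestnumber\key{CS}

\ref\key CS \by B.~L.~Chalmers and B.~Shekhtman
\paper A two-dimensional Hahn-Banach theorem
\jour Proc. Amer. Math. Soc. \vol 129 \yr 2001 \pages 719--724
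\endref

\ref\key G \by D.~B.~Goodner
\paper Projections in normed linear spaces
\jour Trans. Amer. Math. Soc. \vol 69 \yr 1950 \pages 89--108
\endref

\ref\key Ke \by J.~L.~Kelley
\paper Banach spaces with the extension property
\jour Trans. Amer. Math. Soc. \vol 72 \yr 1952 \pages 323--326
\endref

\ref\key Ko \by T.~Kobos
\paper A simple proof of the characterization of $\ell_\infty^n$ by
norm-one projections and a stability estimate
\paperinfo preprint, arXiv:2611.19902 \yr 2026
\endref

\ref\key L \by J.~Lindenstrauss
\paper On the extension of operators with a finite-dimensional range
\jour Illinois J. Math. \vol 8 \yr 1964 \pages 488--499
\endref

\ref\key N \by L.~Nachbin
\paper A theorem of the Hahn-Banach type for linear transformations
\jour Trans. Amer. Math. Soc. \vol 68 \yr 1950 \pages 28--46
\endref

\ref\key O \by M.~I.~Ostrovskii
\paper Hahn-Banach operators
\jour Proc. Amer. Math. Soc. \vol 129 \yr 2001 \pages 2923--2930
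\finalinfo arXiv:math/0203055
\endref

\ref\key P \by R.~S.~Phillips
\paper On linear transformations
\jour Trans. Amer. Math. Soc. \vol 48 \yr 1940 \pages 516--541
\endref

\endRefs
\enddocument
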